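\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Optimal Mixing Conditions for Empirical Processes\\ of Cluster Functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a row-wise stationary triangular array whose entries are non-zero with small probability $v_n$, cut into blocks of length $r_n$. Drees and Rootz\'en (2010) proved uniform central limit theorems for empirical processes of cluster functionals of these blocks under the $\beta$-mixing condition $(n/r_n)\beta_{n,l_n}\to0$, where $l_n=o(r_n)$. We determine the mixing conditions that are really needed. For bounded classes with a finite uniform entropy integral, and more generally for classes of type 2, the condition is
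$\beta_{n,l_n}+\sum_{k\le\sqrt{nv_n}}\beta_{n,kr_n}=o(r_nv_n)$.
For arbitrary bounded classes a stronger one is needed, which still gains a factor $\sqrt{nv_n}$. Both are optimal for every prescribed mixing rate, and both extend to unbounded classes. Type 2 cannot be relaxed, and $\beta$-mixing cannot be replaced by strong mixing at any rate. The main tool is a symmetrization inequality in the convex order. It also gives the central limit theorem for $\beta$-mixing sequences in every Banach space of type 2 under the Doukhan--Massart--Rio condition.
\end{abstract}

\section{Introduction}

The damage done by a series of storms or a run of market losses depends on how extreme values group in time. Estimators of such features usually cut the data into blocks, discard the values below a high threshold, and average a functional of what is left in each block. Lowering the threshold reduces the variance. A limit theory for these estimators should therefore cover all thresholds for which the normal approximation is valid.

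Drees and Rootz\'en (2010), cited below as [DR], gave a general theory in the form of uniform central limit theorems for cluster functionals. Let $v_n$ be the exceedance probability and $r_n=o(1/v_n)$ the block length. Their dependence assumption is that the $\beta$-mixing coefficients satisfy
\begin{equation}\label{old}
(n/r_n)\,\beta_{n,l_n}\to0\qquad\text{for some } l_n=o(r_n).
\end{equation}
It allows all blocks to be replaced at once by independent ones, but it restricts the threshold. If the coefficients decay like $k^{-a}$, the expected number $nv_n$ of exceedances must be $o(n^{a/(1+a)})$. A condition of this form is also assumed by Drees and Neblung (2021) and Cissokho and Kulik (2021) for sliding blocks, and by Buritic\'a and Wintenberger (2023) for $\ell^p$-blocks. Doukhan and G\'omez (2015) use a different notion, $\tau$-dependence.

This paper replaces \eqref{old} by conditions which cannot be weakened further. For bounded classes of type 2, which include all Vapnik--\v{C}ervonenkis (VC) classes, the condition is
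\begin{equation}\label{new}
\beta_{n,l_n}+\sum_{1\le k\le\sqrt{nv_n}}\beta_{n,kr_n}=o(r_nv_n).
\end{equation}
For $a>1$ it can be met for \emph{every} threshold sequence with $v_n\to0$ and $nv_n\to\infty$. For any mixing rate that violates \eqref{new} the theorem fails, already for one indicator functional, and for any bounded class that is not of type 2 the condition is insufficient. For classes that satisfy only the bracketing or random entropy conditions of [DR] we find the exact condition as well. We do not determine the best rate for each individual class between these two extremes.

Under \eqref{new} the number of blocks on which a coupling with independent blocks fails may be far larger than $\sqrt{nv_n}$, so these blocks cannot be discarded. We instead dominate their contribution, in the convex order, by a Rademacher sum with the right second moment. This inequality is the main new ingredient.

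For a single stationary sequence much is known. Doukhan, Massart and Rio (1994) found the optimal condition for the scalar central limit theorem. Uniform versions under $\beta$-mixing are due to Doukhan, Massart and Rio (1995) for bracketing, Arcones and Yu (1994) for VC-subgraph classes and Rio (1998) for uniform entropy; see Deb and Mukherjee (2024) for recent maximal inequalities. Bigot (2023) treats 2-smooth Banach spaces with a Schauder basis, under a weaker notion of dependence. Our inequality needs neither entropy nor smoothness. We borrow two ideas from this literature. The quantile form of the conditions, and the truncation and telescoping used for finite-dimensional convergence, follow the methods in Rio (2017). Cantor-like index sets were used by Merlev\`ede, Peligrad and Rio (2009) to prove Bernstein inequalities.

Section 2 states the limit theorems and gives examples. Section 3 presents the symmetrization inequality, and Section 4 the optimality results. All proofs are in Section 5.

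\section{Limit theorems for empirical cluster processes}

We use the setting and the labels of [DR]. Let $\mathcal E\subset\mathbb R^d$ be a Borel set containing 0 and let $\mathcal E_\cup=\bigcup_l\mathcal E^l$. The \emph{core} of a vector is obtained by deleting its leading and trailing zeros. A \emph{cluster functional} is a measurable function on $\mathcal E_\cup$ which depends only on the core and vanishes on zero vectors. Let $(X_{n,i})_{1\le i\le n}$ be $\mathcal E$-valued, put $v_n=P\{X_{n,1}\ne0\}$, and cut the row into $m_n=\lfloor n/r_n\rfloor$ consecutive blocks $Y_{n,j}$ of length $r_n$. For a class $\FF$ of cluster functionals,
$$
Z_n(f)=\frac1{\sqrt{nv_n}}\sum_{j=1}^{m_n}\big(f(Y_{n,j})-Ef(Y_{n,j})\big),\qquad f\in\FF.
$$
The same process formed with independent copies $Y^*_{n,j}$ of the blocks is $Z_n^*$. We write $Y_n$ for a generic block and $Y_n^-$ for its first $r_n-l_n$ entries. Throughout, $F\ge\sup_\FF|f|$ is a finite measurable envelope with $EF(Y_n)<\infty$.

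Let $\beta(U,V)$ be the total variation distance between the law of $(U,V)$ and the product of its marginals. Put $\beta_{n,k}=\sup_j\beta\big((X_{n,i})_{i\le j},(X_{n,i})_{i>j+k}\big)$, which is 0 for $k\ge n-1$. The basic assumptions of [DR] are the following.

\begin{itemize}
\item[\bf(B1)] The rows are stationary, $l_n\to\infty$, $l_n=o(r_n)$, $r_nv_n\to0$ and $nv_n\to\infty$.
\item[\bf(B2)] $(n/r_n)\beta_{n,l_n}\to0$.
\end{itemize}

We keep (B1) and drop (B2). Define the mixing coefficients of the blocks and their inverse by
$$
b_{n,1}=\beta_{n,l_n},\qquad b_{n,k}=\beta_{n,(k-1)r_n}\ \ (k\ge2),\qquad \tau_n(u)=\#\{k\ge1: b_{n,k}>u\}.
$$
For a random variable $\xi\ge0$ let $Q_\xi(u)=\inf\{t\ge0:P\{\xi>t\}\le u\}$. Put $Q_n=Q_{H_n}$, where
$$
H_n=\max\{F(Y_n),F(Y_n^-)\}\wedge\sqrt{nv_n}.
$$
The new mixing conditions are these.

\begin{itemize}
\item[\bf(M1)] $\displaystyle\int_0^{b_{n,1}}Q_n^2(u)\,du=o(r_nv_n)$ \ and \
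$\displaystyle\lim_{K\to\infty}\limsup_{n\to\infty}\frac{\sqrt{nv_n}}{r_nv_n}\int_0^{b_{n,K}}Q_n(u)\,du=0$.
\item[\bf(M2)] $\displaystyle I_n:=\int_0^1Q_n(u)\min\big\{\sqrt{nv_n},\,\tau_n(u)Q_n(u)\big\}\,du=o(r_nv_n)$.
\end{itemize}

\begin{remark}\label{rem}
(i) We have (B2) $\Rightarrow$ (M1) $\Rightarrow$ (M2). The first implication follows from $Q_n\le\sqrt{nv_n}$, and the second from
$I_n\le K\int_0^{b_{n,1}}Q_n^2+\sqrt{nv_n}\int_0^{b_{n,K+1}}Q_n$.

(ii) If $F$ is bounded, then (M2) follows from \eqref{new}, and (M1) follows from
\begin{equation}\label{M1b}
\beta_{n,l_n}=o(r_nv_n),\qquad \lim_{K\to\infty}\limsup_{n\to\infty}\frac{(n/r_n)\beta_{n,Kr_n}}{\sqrt{nv_n}}=0 .
\end{equation}

(iii) If $EH_n^{2+\delta}=O(r_nv_n)$, then by H\"older's inequality (M2) follows from $\sum_k(b_{n,k}/(r_nv_n))^{\delta/(2+\delta)}\to0$.
\end{remark}

\subsection{Convergence of fidis}

For $f\in\FF$ let $\bar\Delta_n$ be the centered version of $\Delta_n(f)=f(Y_n)-f(Y_n^-)$. The following conditions are required for all $f,g\in\FF$ and $\eps>0$.

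\begin{itemize}
\item[\bf(C1)] With $A_n=\{|\bar\Delta_n|>\sqrt{nv_n}\}$, we have $E\bar\Delta_n^2\one_{A_n^c}=o(r_nv_n)$, $E\bar\Delta_n\one_{A_n}=o(r_n\sqrt{v_n/n})$ and $P(A_n)=o(r_n/n)$.
\item[\bf(C2)] $E(f(Y_n)-Ef(Y_n))^2\one\{|f(Y_n)-Ef(Y_n)|>\eps\sqrt{nv_n}\}=o(r_nv_n)$.
\item[\bf(C3)] $\mathrm{Cov}(f(Y_n),g(Y_n))/(r_nv_n)\to c(f,g)$.
\end{itemize}
By Chebyshev's inequality, (C1) holds if $E\Delta_n(f)^2=o(r_nv_n)$. Under (B1), bounded functionals satisfy (C1) and (C2).

\begin{theorem}\label{fidi}
Suppose (B1), (M2) and (C1) hold. Then the finite-dimensional distributions (fidis) of $Z_n$ converge if and only if those of $Z_n^*$ do, and the limits agree. If (C2) and (C3) also hold, the limit is centered Gaussian with covariance function $c$.
\end{theorem}

\subsection{Asymptotic tightness for arbitrary classes}

We call $\FF$ \emph{pointwise measurable} if it has a countable subclass such that every $f\in\FF$ is a pointwise limit of a sequence from it. The conditions of [DR] on the class are as follows, with $\eps,\eta>0$ arbitrary and $N(\eps,\FF,d)$ denoting covering numbers.

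\begin{itemize}
\item[\bf(D1)] $Ef(Y_n)^2<\infty$ for all $f$ and $n$.
\item[\bf(D2)] $EF(Y_n)\one\{F(Y_n)>\eps\sqrt{nv_n}\}=o(r_n\sqrt{v_n/n})$.
\item[\bf(D2$'$)] $EF(Y_n)^2\one\{F(Y_n)>\eps\sqrt{nv_n}\}=o(r_nv_n)$.
\item[\bf(D3)] $\FF$ is totally bounded for a semi-metric $\rho$ such that\\
$\lim_{\delta\downarrow0}\limsup_n\sup_{\rho(f,g)<\delta}E(f-g)^2(Y_n)/(r_nv_n)=0$.
\item[\bf(D4)] $\lim_{\delta\downarrow0}\limsup_n\int_0^\delta\sqrt{\log N_{[\cdot]}(\eps)}\,d\eps=0$. Here $N_{[\cdot]}(\eps)$ is the least number of cells in a partition of $\FF$, which may depend on $n$, with $E^*\sup_{f,g}(f-g)^2(Y_n)\le\eps^2r_nv_n$ on each cell.
\item[\bf(D5)] $\sup_{\rho(f,g)<\delta}\sum_{j\le m_n/2}e_j(f-g)^k(Y^*_{n,j})$ is measurable for all $\delta>0$, $e_j\in\{-1,0,1\}$ and $k=1,2$.
\item[\bf(D6)] $\lim_{\delta\downarrow0}\limsup_nP^*\{\int_0^\delta\sqrt{\log N(\eps,\FF,d_n)}\,d\eps>\eta\}=0$, where $d_n^2(f,g)=\sum_j(f-g)^2(Y^*_{n,j})/(nv_n)$.
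\item[\bf(D6$'$)] $EF(Y_n)^2=O(r_nv_n)$ and $\int_0^1\sup_\mu\sqrt{\log N(\eps\|F\|_{L_2(\mu)},\FF,L_2(\mu))}\,d\eps<\infty$, where $\mu$ ranges over discrete probability measures.
\end{itemize}
Condition (D2$'$) implies (D2) and (C2), and (D6$'$) implies (D6); see [DR], Remark 2.9 and the proof of Theorem 2.10.

\begin{theorem}\label{arb}
Suppose (B1) and (M1) hold.
\begin{itemize}
\item[(i)] If $\FF$ is pointwise measurable and $Z_n^*$ is asymptotically tight in $\ell^\infty(\FF)$, then so is $Z_n$.
\item[(ii)] Assume (C1)--(C3), (D1) and (D3), and either (D2), (D4) or (D2$'$), (D5), (D6). Then $Z_n$ converges weakly in $\ell^\infty(\FF)$ to a centered Gaussian process with covariance function $c$.
\end{itemize}
\end{theorem}

Thus the central limit theorems 2.3, 2.8 and 2.10 of [DR] remain true with (M1) in place of (B2).

\subsection{Asymptotic tightness for classes of type 2}

Let $\eps_1,\eps_2,\dots$ be independent random signs. We say that a class $\FF$ with envelope $F$ has \emph{type 2} if there is a constant $T$ such that, for all finite families of points $y_i$ and real weights $w_i$,
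\begin{equation}\label{type}
E\sup_{f\in\FF}\Big|\sum_i\eps_iw_if(y_i)\Big|^2\le T^2\sum_iw_i^2F(y_i)^2 .
\end{equation}
By Dudley's entropy bound, applied with $\mu$ proportional to $\sum_iw_i^2\delta_{y_i}$, this holds whenever the integral in (D6$'$) is finite. For such classes the weaker condition (M2) is enough.

\begin{theorem}\label{main}
Let $\FF$ be pointwise measurable and of type 2, with $EF(Y_n)^2=O(r_nv_n)$. Suppose (B1), (M2) and (D2) hold. If $Z_n^*$ is asymptotically tight, then so is $Z_n$.

In particular, if $\FF$ is pointwise measurable and (B1), (M2), (C1), (C3), (D1), (D2$'$), (D3), (D5) and (D6$'$) hold, then $Z_n$ converges weakly in $\ell^\infty(\FF)$ to a centered Gaussian process with covariance function $c$.
\end{theorem}

\begin{example}[Range of thresholds]
Let $F$ be bounded and suppose we know only that $\beta_{n,k}=O(k^{-a})$, uniformly in $n$. Then $r_n$ and $l_n$ can be chosen to satisfy (B1) and the mixing condition in the following ranges of $nv_n\to\infty$.
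\begin{center}
\begin{tabular}{l|ccc}
 & $a<1$ & $a=1$ & $a>1$\\ \hline
(B2) & $o(n^{a/(1+a)})$ & $o(n^{1/2})$ & $o(n^{a/(1+a)})$\\
(M1) & $o(n^{2a/(1+2a)})$ & $o(n^{2/3})$ & $o(n^{2a/(1+2a)})$\\
(M2) & $o(n^{2a/(1+a)})$ & $o(n/\log n)$ & $o(n)$
\end{tabular}
\end{center}
For $a>1$, (M2) admits every block length with $v_n^{-1/(1+a)}\ll r_n\ll v_n^{-1}$. This applies to the VC classes that describe the first values and the order statistics of a cluster in [DR], Examples 4.1 and 4.2.
\end{example}

\begin{example}[Tail array sums]
Let $g_\phi(y)=\sum_t\phi(y_t)$, where $\phi$ ranges over a class with envelope $\phi_{\max}$ and $\phi_{\max}(0)=0$, and let $F=g_{\phi_{\max}}$. By the Cauchy--Schwarz inequality,
$$
(g_\phi-g_\psi)^2(y)\le F(y)\sum_t(\phi-\psi)^2(y_t)/\phi_{\max}(y_t),\qquad 0/0:=0 .
$$
Hence a finite uniform entropy integral passes from the functions $\phi$ to the $g_\phi$. This covers the multivariate tail empirical process. There $F(Y_n)\le r_n$, so (M2) follows from $r_n\sum_kb_{n,k}=o(v_n)$. If $a>2$, this can be arranged for every threshold sequence.
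\end{example}

\begin{example}[All cluster values]
The class in [DR], Example 4.4, is a union over $j$ of VC classes of index $O(j)$, the $j$th of which is supported on cores of length $L(y)=j$. Summing \eqref{type} over $j$ shows that it has type 2 with envelope $F=\sqrt L$.
\end{example}

\section{A symmetrization inequality}

For integrable random vectors write $W\preceq W'$ if $E\Phi(W)\le E\Phi(W')$ for all convex $\Phi$. A \emph{Rademacher sum} in a normed space $(\mathbb B,|\cdot|)$ is a vector $\sum_i\eps_ix_i$, where $(x_i)$ is a random finite family which is independent of the signs. Its \emph{size} is $E\sum_i|x_i|^2$.

A sequence $X_1,\dots,X_m$ has \emph{mixing rate} $(b_k)$ if $1\ge b_1\ge b_2\ge\cdots$ and $\beta((X_i)_{i\le j},(X_i)_{i\ge j+k})\le b_k$ for all $j,k$. Given such a rate with $\bar b=\sum_kb_k<\infty$ and a square integrable quantile function $Q$, put
$$
\Psi(u)=\int_0^{u\wedge1}Q^2,\qquad\sigma^2=\Psi(1),\qquad V=\sum_{k\ge1}\Psi(b_k),
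$$
and, for integers $h\ge1$,
$$
V_h=\sum_{k>h/2}\Psi(b_k),\qquad \Theta_h=V_h+\min\big\{1,(\bar b/h)^{1/2}\big\}(\sigma^2+V).
$$
Since $\Psi$ is concave, $\bar b\sigma^2\le V$. Consequently
\begin{equation}\label{theta}
\Theta_1\le2V+\sigma\sqrt V,\qquad\text{and}\qquad\Theta_h\to0\ \text{ as } h\to\infty\ \text{ if } V<\infty .
\end{equation}
From now on $C$ denotes universal constants.

\begin{theorem}\label{symm}
Let $X_1,\dots,X_m$ take values in a finite-dimensional normed space, with mixing rate $(b_k)$ and $Q_{|X_j|}\le Q$. Let $S=\sum_j(X_j-EX_j)$.
\begin{itemize}
\item[(i)] $S\preceq R$ for a Rademacher sum $R$ of size at most $Cm(\sigma^2+V)$.
\item[(ii)] For every $h\ge1$ there is a Rademacher sum $R_h$ of size at most $Cm\Theta_h$ such that
$$
S\preceq9h\sum_j(X_j^*-X_j^{**})+R_h .
$$
Here $X_j^*,X_j^{**}$ are copies of $X_j$, and all these copies and $R_h$ are independent.
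\end{itemize}
\end{theorem}

There is no assumption on the geometry of the space. Geometry enters only when the Rademacher sum is estimated. In the next two results the $\xi_j$ take values in a standard Borel space, $\mathbb G_m(g)=\sum_{j\le m}(g(\xi_j)-Eg(\xi_j))$, and $\mathbb G_m^*$ is the version with independent observations.

\begin{corollary}\label{max}
Let $\xi_1,\dots,\xi_m$ be identically distributed with mixing rate $(b_k)$. Let $\GG$ be a countable class of type 2 with envelope $F$, and let $Q=Q_{F(\xi_1)}$. Then $E\|\mathbb G_m\|_\GG^2\le CT^2m(\sigma^2+V)$, and for all $h\ge1$
\begin{equation}\label{maxineq}
E\|\mathbb G_m\|_\GG\le18h\,E\|\mathbb G_m^*\|_\GG+CT\sqrt{m\Theta_h}.
\end{equation}
\end{corollary}

\begin{corollary}\label{donsker}
Let $(\xi_j)$ be strictly stationary with mixing rate $(b_k)$. Let $\GG$ be pointwise measurable, of type 2, and Donsker for independent observations with the law of $\xi_1$. If $\sigma^2+V<\infty$ for $Q=Q_{F(\xi_1)}$, then $m^{-1/2}\mathbb G_m$ converges weakly in $\ell^\infty(\GG)$ to a tight Gaussian process. In particular, the central limit theorem holds in every separable Banach space of type 2 if $\sigma^2+V<\infty$ for $Q=Q_{\|\xi_1\|}$.
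\end{corollary}

\section{Optimality}

Fix $r_n\to\infty$ and $v_n$ with $r_nv_n\to0$ and $nv_n\to\infty$. Fix also numbers $\gamma_{n,k}\in[0,1]$ which are non-increasing in $k\ge1$ and vanish for $k\ge n-1$. Call a row-wise stationary array \emph{admissible} if $P\{X_{n,1}\neq0\}=v_n$ and $\beta_{n,k}\le\gamma_{n,k}$ for all $k\ge1$. In the next theorem $n$ runs through a suitable subsequence.

\begin{theorem}\label{opt}
\begin{itemize}
\item[(i)] Let $\bar Q_n$ be quantile functions which vanish on $[r_nv_n,1)$, with $\sup\bar Q_n=o(\sqrt{nv_n})$ and $\int\bar Q_n^2=O(r_nv_n)$. Suppose that (M2), computed from $\gamma_{n,k}$ and $\bar Q_n$, fails for every choice of $l_n$ in (B1). Then there are an admissible array and a functional $f=F$ such that $Q_n\le\bar Q_n$ and (C1)--(C3) hold, but $Z_n(f)$ does not converge to $\mathcal N(0,c(f,f))$.
\item[(ii)] Suppose that $\lim_{K}\limsup_n(n/r_n)\gamma_{n,Kr_n}/\sqrt{nv_n}>0$. Then there are an admissible array and a countable class of indicator functionals which satisfy (C1)--(C3), (D1)--(D6) and (D2$'$), but for which $Z_n$ is not asymptotically tight.
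\end{itemize}
\end{theorem}

For $\bar Q_n=\one_{(0,r_nv_n)}$ the functional in (i) can be taken to be an indicator. Hence \eqref{new} is the exact condition for bounded classes of type 2, and \eqref{M1b} is the exact condition for bounded classes under (D4) or (D6). For unbounded envelopes, part (i) shows that (M2) is optimal; we do not prove the corresponding statement for (M1).

The type assumption is also necessary.

\begin{theorem}\label{nec}
Let $\FF$ be pointwise measurable with envelope $F(y)=\one\{y\ne0\}$, and suppose it is not of type 2. Then there is an array satisfying (B1) and \eqref{new} for which $Z_n^*$ converges to a tight Gaussian process, while $\|Z_n\|_\FF\to\infty$ in probability.
\end{theorem}

Finally, no bound on the strong mixing coefficients can replace (M2). The same is true for the maximal correlation, which dominates them.

\begin{theorem}\label{alpha}
Let $r_n,v_n$ be as above and let $a_n>0$ be arbitrary. There is a row-wise stationary array with $P\{X_{n,1}\neq0\}=v_n$ such that the maximal correlation between $(X_{n,i})_{i\le j}$ and $(X_{n,i})_{i>j}$ is at most $a_n$ for all $j$, and with the following property. For some countable VC class of indicator functionals, (C1)--(C3), (D1), (D2$'$), (D3), (D5) and (D6$'$) hold, but $\|Z_n\|_\FF\to\infty$ in probability.
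\end{theorem}

\section{Proofs}

We start with Section 3, then prove the limit theorems, and end with the counterexamples. Two standard facts are used throughout. First, $E\xi\one_B\le\int_0^{P(B)}Q_\xi$ for $\xi\ge0$ and any event $B$. Second, there is the coupling lemma of Berbee (1979); see Rio (2017), Chapter 5. If $\beta(U,V)\le b$, then on an enlarged probability space there is a copy $V^*$ of $V$, independent of $U$, with $P\{V\ne V^*\}\le b$. By iteration, if $\beta((W_i)_{i<j},W_j)\le b$ for all $j$, there are independent copies $W_j^*$ with $P\{W_j\ne W_j^*\}\le b$.

The order $\preceq$ is preserved by independent sums and by mixtures. A centered vector increases in this order if it is multiplied by a constant $c\ge1$, or if an independent centered vector is added. A convex combination of vectors, however dependent, is dominated by the mixture with the same weights. To compare symmetric vectors it suffices to use \emph{test functions}, that is, even convex $\Phi$ with $\Phi(0)=0$. These are non-negative.

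The following lemma turns the error of a coupling into an \emph{independent} summand.

\begin{lemma}\label{split}
Let $W,W'$ be symmetric integrable vectors with $W=W'$ outside an event $B$, where $P(B)\le\pi$. Let $\eps$ be an independent sign and let $U$ be a copy of $\eps W\one_B$ which is independent of $W'$. Then $W\preceq(1+\pi)(W'+U)$.
\end{lemma}

\begin{proof}
Let $B'$ be the copy of $B$ that goes with $U$, and let $\eta$ be an independent Bernoulli variable with mean $1/(1+\pi)$. The event $A=B'\cap\{\eta=1\}$ is independent of $W'$, and $P(A^c)\ge1/(1+\pi)$. Off $A$ we have $\eta U=0$. On $A$ we apply Jensen's inequality to $W'$. For a test function $\Phi$ this gives
$$
E\Phi(W'+U)\ge E\Phi(W'+\eta U)\ge\frac{E\Phi(W')+E\Phi(W)\one_B}{1+\pi}\ge\frac{E\Phi(W)}{1+\pi}.
$$
It remains to note that $\Phi((1+\pi)x)\ge(1+\pi)\Phi(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{symm}]
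We may assume $\sigma>0$ and $\bar b>0$. If $(\tilde X_j)$ is an independent copy of the whole sequence, then $S\preceq\sum_j(X_j-\tilde X_j)$. The differences have mixing rate $(2b_k\wedge1)$. After replacing $\Psi$ by $4\Psi$ we may therefore assume that $(X_j)$ and $(-X_j)$ have the same law and that
\begin{equation}\label{psi}
E|X_j|^2\one_B\le\Psi(P(B))\qquad\text{for all events } B .
\end{equation}
In (ii) the independent term then becomes $9h\sum_jX_j^*$. Apart from \eqref{psi}, we use only that $\Psi$ is non-decreasing and concave with $\Psi(0)=0$. We shall often use the bound
\begin{equation}\label{mono}
k\Psi(b_k)\le2\sum_{k/2<k'\le k}\Psi(b_{k'}).
\end{equation}

For a symmetric vector $W$ let $[W]$ be the infimum of the sizes of all Rademacher sums that dominate it. Then $[cW]=c^2[W]$ and $[W]\le E|W|^2$. Moreover, $[\cdot]$ is monotone for $\preceq$, subadditive over independent sums, and convex under mixtures and hence under convex combinations. In particular $[W+W']\le2[W]+2[W']$. For $J\subset\{1,\dots,m\}$ write $S_J=\sum_{j\in J}X_j$, and put
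$$
A=\max_{J\ne\emptyset}\,[S_J]/|J|<\infty .
$$

\emph{Step 1: scales.} Fix $h$ with $\delta:=\bar b/h\le\delta_0:=2^{-169}$. Let $e_1=169$, $d_i=\lfloor e_i/13\rfloor$ and $e_{i+1}=e_i+d_i$. Then $d_i\ge12+i$ and $15e_i/14\le e_{i+1}\le2e_i$. Define lengths $q_i$, ratios $M_i$ and gaps $g_i$ by
$$
q_0=2h,\quad g_0=h,\qquad q_i=2^{e_i}h,\quad g_i=q_i/M_i\quad(i\ge1),\qquad M_i=q_{i+1}/q_i\quad(i\ge0).
$$
Thus $M_0=2^{168}$, $M_i=2^{d_i}$ for $i\ge1$, and $\sum_{i\ge1}1/M_i\le2^{-12}$. Put $\pi_i=M_ib_{g_i}$. Since $b_k\le\bar b/k$,
\begin{equation}\label{pi}
\pi_0\le M_0\delta,\qquad\pi_i\le\delta M_i^{-11}\ \ (i\ge1),\qquad\prod_{i\ge0}(1+\pi_i)\le3 .
\end{equation}

Choose $I\ge1$ with $q_I\ge m$. The set
$$
\mathcal K=\{j\ge0:\ j\bmod q_i<q_i-g_i\ \text{ for }0\le i\le I\}
$$
has period $q_I$ and density $\varrho\ge1/3$. For $0\le t<q_I$ put $J_t=\{j\in J:j+t\in\mathcal K\}$. Then
\begin{equation}\label{avg}
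S_J=\frac1{q_I}\sum_t\varrho^{-1}S_{J_t}.
\end{equation}

\emph{Step 2: decoupling.} Fix $t$. The \emph{cells of level $i$} are the non-empty subsets of $J_t$ on which $\lfloor(j+t)/q_i\rfloor$ takes a given value. The set $J_t$ is a single cell of level $I+1$, and cells of level 0 have at most $h$ elements. For $i\le I$, a cell $v$ of level $i+1$ is a union of at most $M_i$ cells of level $i$ at mutual distances greater than $g_i$. By Berbee's lemma the sums over these can be made independent by a change on an event $B_v$ with $P(B_v)\le\pi_i$.

Let $W_i$ be the sum of independent copies of $S_v$ over the cells of level $i$. Let $U_i$ be the sum of independent copies of $\eps S_v\one_{B_v}$ over the cells of level $i+1$. Take all these vectors independent. Lemma \ref{split} gives $W_{i+1}\preceq(1+\pi_i)(W_i+U_i)$. By \eqref{pi},
\begin{equation}\label{iter}
S_{J_t}\preceq3\Big(W_0+\sum_{i=0}^IU_i\Big).
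\end{equation}

\emph{Step 3: the error in one cell.} If $v$ has level 1, then \eqref{psi} and \eqref{mono} give
\begin{equation}\label{lev1}
[\eps S_v\one_{B_v}]\le|v|^2\Psi(\pi_0)\le|v|\,q_1M_0\Psi(b_h)\le C|v|V_h .
\end{equation}
Now let $v$ have level $i+1$ with $i\ge1$. Write $M=M_i$, $\pi=\pi_i$, $B=B_v$, $s=s_i=g_i/M$ and $L=M^3$, so that $q_{i+1}=Ls$. We claim that
\begin{equation}\label{cell}
[\eps S_v\one_B]\le|v|\Big(\frac{2\sqrt\delta}{M}A+24\sum_{s/2<k\le q_{i+1}}\Psi(b_k)\Big).
\end{equation}
We may assume $\pi>0$. Split $v$ into its intersections $v_1,\dots,v_L$ with consecutive intervals of length $s$. Put $\kappa=\sqrt{\pi L}$. By \eqref{pi}, $\kappa\le1$ and $\kappa L\le\sqrt\delta/M$. Let
$$
G_a=\big\{P(B\mid X_j,\ j\in v_a)>\kappa\big\},\qquad\text{so that}\quad P(G_a)\le u:=\pi/\kappa .
$$
Write $S_v\one_B=T_1+T_2$ with $T_1=\sum_aS_{v_a}\one_{B\setminus G_a}$ and $T_2=\sum_aS_{v_a}\one_{B\cap G_a}$.

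For a test function $\Phi$, convexity and conditioning give
$$
E\Phi(T_1)\le\frac1L\sum_aE\Phi(LS_{v_a})\one_{B\setminus G_a}\le\frac\kappa L\sum_aE\Phi(LS_{v_a}).
$$
So $\eps T_1$ is dominated by the mixture which equals $LS_{v_a}$ with probability $\kappa/L$ for each $a$, and is 0 otherwise. Hence
$$
[\eps T_1]\le\kappa L\sum_a[S_{v_a}]\le\sqrt\delta\,A|v|/M .
$$

For $T_2$ we use $[\eps T_2]\le E|T_2|^2$ and expand the square. Let $j\in v_a$ and $j'\in v_{a'}$. If $|a-a'|\le1$, the pair contributes at most $E|X_j||X_{j'}|\one_B\le\Psi(\pi)$. If $|a-a'|=k+1\ge2$, we drop $\one_B$ and apply Berbee's lemma to $|X_j|\one_{G_a}$ and $|X_{j'}|\one_{G_{a'}}$. The pair contributes at most
$$
E|X_j|\one_{G_a}\;E|X_{j'}|\one_{G_{a'}}+\Psi(b_{ks})\le u\Psi(u)+\Psi(b_{ks})\le\Psi(\pi)/L+\Psi(b_{ks}).
$$
The last step uses $u\ge\pi$, concavity, and $u^2=\pi/L$. Summing over pairs,
$$
E|T_2|^2\le|v|\Big(4s\Psi(\pi)+2s\sum_{k=1}^L\Psi(b_{ks})\Big)\le12|v|\sum_{s/2<k\le q_{i+1}}\Psi(b_k).
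$$
Here we used $s\Psi(\pi)\le g_i\Psi(b_{g_i})$ and the monotonicity of $\Psi(b_k)$ as in \eqref{mono}. This proves \eqref{cell}.

\emph{Step 4: conclusion.} The range $(s_i/2,q_{i+1}]$ lies in $(2^{e_i/2}h,2^{2e_i}h]$, and the $e_i$ grow geometrically. Hence each $k$ belongs to a bounded number of these ranges. By \eqref{lev1} and \eqref{cell},
\begin{equation}\label{sumU}
\sum_i[U_i]\le|J|\big(CV_h+\sqrt\delta\,A\big).
\end{equation}
Also $[W_0]\le h\sigma^2|J|$. Thus \eqref{avg} and \eqref{iter} give
$$
A\le81\big(h\sigma^2+CV+\sqrt{\delta_0}\,A\big).
$$
Take $h=\lceil\bar b/\delta_0\rceil$, so that $h\sigma^2\le\sigma^2+V/\delta_0$. As $81\sqrt{\delta_0}<1/2$ and $A<\infty$, we obtain $A\le C(\sigma^2+V)$. This proves (i).

If $\bar b/h>\delta_0$, then (ii) follows from (i). Otherwise, write $W_0=\sum_{k=1}^hW_{0,k}$, where $W_{0,k}$ collects the $k$th terms of the cells of level 0. Each $W_{0,k}$ is a sum of independent copies of distinct $X_j$. Hence $W_0\preceq h\sum_{j\le m}X_j^*$. Assertion (ii) now follows from \eqref{avg}, \eqref{iter}, \eqref{sumU} and the bound on $A$, with $J=\{1,\dots,m\}$.
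\end{proof}

\begin{proof}[Proof of Corollary \ref{max}]
By monotone convergence we may take $\GG$ finite. Put $x(y)=(g(y))_{g\in\GG}$. On the span of these vectors, let $|\cdot|$ be the norm whose unit ball is the closed convex hull of the points $\pm x(y)/F(y)$ with $F(y)>0$. Then $|x(y)|\le F(y)$. By convexity, \eqref{type} extends to $E\|\sum_i\eps_ix_i\|_\infty^2\le T^2\sum_i|x_i|^2$ for arbitrary vectors $x_i$ in the span. Apply Theorem \ref{symm} to $X_j=x(\xi_j)$, with $\Phi=\|\cdot\|_\infty^2$ in (i) and $\Phi=\|\cdot\|_\infty$ in (ii).
\end{proof}

We recall the criterion for asymptotic tightness in van der Vaart and Wellner (1996), Theorem 1.5.6. The marginals must be asymptotically tight, and for each $\eps>0$ there must be a finite partition of the index set such that the oscillation within cells exceeds $\eps$ with limiting outer probability less than $\eps$. For a pointwise measurable class with integrable envelope it suffices to check this on the countable subclass. Indeed, every function is a pointwise limit of a sequence from a single cell, and it can be added to that cell without changing the oscillation.

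\begin{proof}[Proof of Corollary \ref{donsker}]
We may assume that $\GG$ is countable and that $\sigma>0$, so that $\bar b<\infty$. The fidis converge by the scalar central limit theorem of Doukhan, Massart and Rio (1994). Apply \eqref{maxineq} to the class of differences within the cells of a partition. By \eqref{theta} we can first choose $h$ to make the last term an arbitrarily small multiple of $\sqrt m$. The variables $m^{-1/2}\|\mathbb G_m^*\|_\GG$ are bounded in $L^2$ by \eqref{type}. The Donsker property therefore gives a partition for which the first term is equally small.

In a Banach space, take for $\GG$ a countable norming subset of the dual unit ball, with $F(x)=\|x\|$. It is Donsker by the central limit theorem in spaces of type 2 (Hoffmann-J\o rgensen and Pisier, 1976).
\end{proof}

From now on we often omit the index $n$ and write $N=nv_n$ and $p=r_nv_n$. Thus $mp\le N$ and $mp\sim N$. Define
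$$
u_*=\inf\{u>0:\tau_n(u)Q_n(u)\le\sqrt N\},\qquad q=\tau_n(u_*),\qquad z=Q_n(u_*).
$$
By right continuity, $qz\le\sqrt N$, $b_{n,q+1}\le u_*$ and $P\{H_n>z\}\le u_*$. Also $z\le\sqrt N$. Since $I_n=\sqrt N\int_0^{u_*}Q_n+\int_{u_*}^1\tau_nQ_n^2$, we have
\begin{equation}\label{trunc}
\sqrt N\int_0^{u_*}Q_n\le I_n,\qquad\sum_{k=1}^q\int_0^{b_{n,k}}(Q_n\wedge z)^2\le qz\int_0^{u_*}Q_n+\int_{u_*}^1\tau_nQ_n^2\le I_n .
\end{equation}

\begin{lemma}\label{fact}
Assume (B1) and (M2). For each $n$ let $U_1,\dots,U_{m'}$, $m'\le m$, be real random variables with mixing rate $(b_{n,k})$. Suppose that $|U_j|\wedge\sqrt N$ is stochastically smaller than $c_0H_n$ for a fixed $c_0$. Then $\varphi_j=\exp(\mathrm iU_j/\sqrt N)$ satisfies $E\prod_j\varphi_j-\prod_jE\varphi_j\to0$.
\end{lemma}

\begin{proof}
The variable $D_j=\sqrt N|\varphi_j-1|/(2c_0)$ has quantile function at most $Q_n$. Replace $\varphi_j$ by 1 on $\{D_j>z\}$. By \eqref{trunc} this changes both products by $O(mI_n/N)=o(1)$.

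Put $\Pi_j=\prod_{i\le j}\varphi_i$, with $\varphi_i=1$ for $i\le0$. The difference in question is at most $\sum_j|\mathrm{Cov}(\Pi_{j-1},\varphi_j-1)|$, where $\mathrm{Cov}(U,V)=EUV-EU\,EV$. Insert
$$
\Pi_{j-1}=\Pi_{j-q-1}+\sum_{k=1}^q\Pi_{j-k-1}(\varphi_{j-k}-1)
$$
and apply Berbee's lemma to each term. The $j$th covariance is then at most
$$
\frac{4c_0}{\sqrt N}\int_0^{b_{n,q+1}}Q_n+\frac{8c_0^2}N\sum_{k=1}^q\int_0^{b_{n,k}}(Q_n\wedge z)^2=O(I_n/N).
$$
Summation over $j$ gives $O(mI_n/N)=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fidi}]
By (C1) and truncation at $\sqrt N$, any sum of at most $m$ independent copies of $\bar\Delta_n$ is $o_P(\sqrt N)$. The even-numbered blocks have mixing rate $(b_{n,k})$, and so do the odd-numbered ones. Apply Lemma \ref{fact} to a fixed multiple of $f(Y_{n,j})-f(Y_{n,j}^-)$, separately for even and odd $j$. It follows that the centered sum of these differences is $o_P(\sqrt N)$ for the dependent blocks too.

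We may therefore use the shortened blocks $Y_{n,j}^-$ in both $Z_n$ and $Z_n^*$. These have mixing rate $(b_{n,k})$. Lemma \ref{fact}, applied to linear combinations of functionals from $\FF$, shows that the joint characteristic functions of the two processes differ by $o(1)$. The last assertion is the Lindeberg theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{arb}]
In both cases, normalized centered sums over at most $m/2$ independent blocks are asymptotically tight. In case (i) this follows from the partition criterion and the inequality $P\{\|S_j\|>t\}\le3P\{\|S_k\|>t/10\}$, $j\le k$, for partial sums of i.i.d.\ vectors (Montgomery-Smith, 1993). In case (ii) the hypotheses are those of the bracketing and random entropy theorems for independent summands, Theorems 2.11.9 and 2.11.1 of van der Vaart and Wellner (1996); see [DR], Section 5.

Fix $K\ge3$ and group the blocks according to $j\bmod K$. Within each group, Berbee's lemma gives independent copies with $P\{Y_{n,j}\ne Y'_{n,j}\}\le b_{n,K}$. The process $Z_n'$ formed from these is a sum of $K$ asymptotically tight processes, and so is asymptotically tight. Further,
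$$
\|Z_n-Z_n'\|_\FF\le D_n:=N^{-1/2}\sum_j\big(F(Y_{n,j})+F(Y'_{n,j})\big)\one\{Y_{n,j}\ne Y'_{n,j}\},
$$
and
$$
E(D_n\wedge1)\le\frac{2m}{\sqrt N}\int_0^{b_{n,K}}Q_n\le\frac{2\sqrt N}p\int_0^{b_{n,K}}Q_n .
$$
By (M1) the upper limit of the right-hand side tends to 0 as $K\to\infty$. Hence $Z_n$ is asymptotically tight. In case (ii), Theorem \ref{fidi} identifies the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\FF$ is countable and contains 0. We show that every $\GG\subset\FF-\FF$ satisfies
\begin{equation}\label{comp}
\limsup_nE\|Z_n\|_\GG\le C\limsup_nE\|Z_n^*\|_\GG .
\end{equation}
The class $\GG$ has type 2 with envelope $2F$. By (D2) and \eqref{trunc},
$$
EF(Y_n)\one\{F(Y_n)>z\}\le EF(Y_n)\one\{F(Y_n)>\sqrt N\}+\int_0^{u_*}Q_n=o(p/\sqrt N).
$$
So multiplying all functionals by $\one\{F\le z\}$ changes both expectations in \eqref{comp} by $o(1)$. We make this change.

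Take the even-numbered blocks, or the odd-numbered ones, and collect them in consecutive groups of $q+1$. Keep only the even-numbered groups, or only the odd-numbered ones. This splits $Z_n$ into four parts. In each part, Berbee's lemma replaces the groups by independent copies, each of which differs from the original with probability at most $b_{n,q+1}\le u_*$. The expected supremum changes by $O(mN^{-1/2}\int_0^{u_*}Q_n)=o(1)$.

The concatenation of the independent groups has mixing rate $(b_{n,k}\one\{k\le q\})$, because at most one group meets both sides of any gap. Apply \eqref{maxineq} to it with $h=1$. The truncated envelope has $\sigma^2=O(p)$, and $V\le4I_n=o(p)$ by \eqref{trunc}. Hence $m\Theta_1=o(N)$ by \eqref{theta}. By Jensen's inequality, the independent term in \eqref{maxineq} only increases if all $m$ blocks are included. This proves \eqref{comp}.

Symmetrization and \eqref{type} give $E\|Z_n^*\|_\FF^2\le4T^2mEF(Y_n)^2/N=O(1)$. Thus \eqref{comp} with $\GG=\FF$ gives tightness of the marginals. Since $Z_n^*$ is asymptotically tight and bounded in $L^2$, there are finite partitions for which the right-hand side of \eqref{comp} is arbitrarily small, where $\GG$ is the class of differences within cells. So $Z_n$ is asymptotically tight.

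Under the second set of hypotheses $Z_n^*$ is asymptotically tight, as in the proof of Theorem \ref{arb}. Theorem \ref{fidi} then gives convergence.
\end{proof}

The next two proofs use the same construction. A \emph{string} is a finite pattern of non-zero values placed at a starting time in $\mathbb Z$. We take a shift-invariant Poisson process of strings. Where strings overlap, the (lexicographically) largest value is used. Each unoccupied site independently receives a fixed non-zero \emph{filler} value, with the probability that makes $P\{X_{n,1}\ne0\}=v_n$, and is 0 otherwise. Deleting the strings which start at or before time 0 makes the future independent of the past. Therefore
\begin{equation}\label{string}
\beta_{n,g}\le2E\#\{\text{strings which start at or before time 0 and end after time }g\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{opt}]
In both parts the filler is $-1$ and each string carries a single positive value.

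(i) Write $I_n(l)$ for the integral in (M2) with $l_n=l$. By a diagonal argument there are $\eps,\eta\in(0,1)$ such that, with $d=\lceil\eps r\rceil$, we have $I_n(d)\ge4\eta p$ along a subsequence. Let $D(u)=\#\{k\ge1:\gamma_{n,k}>u\}\le n$ and $\mathcal U=\{u:D(u)\ge d,\ \bar Q_n(u)>0\}\subset(0,p)$. For $u\in\mathcal U$ put
$$
k(u)=\min\big\{1+\lfloor D(u)/d\rfloor,\ \lfloor\sqrt N/\bar Q_n(u)\rfloor\big\},
$$
which is at least 2 for large $n$. The integrand of $I_n(d)$ vanishes off $\mathcal U$, and $\tau_n\le1+\lfloor D/d\rfloor$. Hence $\int_{\mathcal U}k\bar Q_n^2\ge2\eta p$. Choose $\theta\le1/2$ with $\theta\int_{\mathcal U}k\bar Q_n^2=\eta p$.

The string $(t,u)\in\mathbb Z\times\mathcal U$ has value $\bar Q_n(u)$ at the $k(u)$ sites $t,t+d,t+2d,\dots$. The intensity $\lambda$ is counting measure times $\theta\,du/(rk(u))$. A site is then occupied with probability at most $\theta p/r\le v_n$. A string spans at most $\min\{D(u),rk(u)\}$ steps, and $D(u)>g$ implies $u<\gamma_{n,g}$. So \eqref{string} gives $\beta_{n,g}\le2\theta\gamma_{n,g}$, and the array is admissible.

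Let $f(y)=\max_i(y_i)_+$. A block meets a string with parameter less than $u$ with probability at most $u$, so $Q_n\le\bar Q_n$. For any $l_n=o(r)$ we have $E\Delta_n(f)^2\le(l_n/r)\int\bar Q_n^2=o(p)$, which gives (C1). Condition (C2) is trivial, and (C3) holds along a further subsequence.

Let $\nu$ be the number of the $m$ blocks that a string meets, and put $x=\nu\bar Q_n(u)/\sqrt N\le1$. For given $u$, at most $2n$ starting times have $\nu\ge1$, so $\int x^2d\lambda\le2\eta$. If $1\le t\le mr/2$ and $t$ is one of the last $d$ sites of its block, then $\nu\ge2$ and
$$
\nu\ge\min\{m/2,\,(k(u)-1)d/r\}\ge\eps k(u)/8 .
$$
For large $n$ there are at least $\eps n/4$ such $t$. Hence $\int_{\{\nu\ge2\}}x^2d\lambda\ge\eta':=\eps^3\eta/256$.

Let $G$ be the sum of $x$ over all strings, minus $N^{-1/2}\sum_jf(Y_{n,j})$. Adding one string changes $G$ by $N^{-1/2}\sum_j\min\{\bar Q_n(u),f(Y_{n,j})\}$, where $j$ runs over the $\nu$ blocks that it meets. This change has second moment at most $px^2$. By the Poincar\'e inequality for Poisson processes (Last and Penrose, 2017, Theorem 18.7), $\mathrm{Var}\,G\le2\eta p\to0$. Thus
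$$
|Ee^{\mathrm iZ_n(f)}|=\exp\Big(-\int(1-\cos x)\,d\lambda\Big)+o(1).
$$
On the other hand, $Ef(Y_n)^2/p\le(1+o(1))\int_{\{\nu\ge1\}}x^2\nu^{-1}d\lambda$. On $\{\nu=1\}$ we have $1-\cos x\sim x^2/2$ uniformly. On $\{\nu\ge2\}$ we have $1-\cos x\ge11x^2/24\ge x^2/(2\nu)+5x^2/24$. Therefore
$$
\limsup|Ee^{\mathrm iZ_n(f)}|\le\exp\big(-c(f,f)/2-5\eta'/24\big),
$$
which proves (i).

(ii) Along a subsequence there are $\eta\in(0,1)$ and $K=K_n\to\infty$ with $K\le N^{1/4}$ and $\gamma_{n,Kr}\ge2\eta p/\sqrt N$. Thin the subsequence so that $\sum_nK_n^{-1/4}<\infty$. Use strings of $K$ sites with spacing $r$, starting at each time with intensity $\eta v_n/(K\sqrt N)$. The value of a string is uniform on a set $\Lambda_n$ of $D=\lceil\sqrt{N/K}\rceil$ positive numbers, and these sets are disjoint for different $n$. By \eqref{string} the array is admissible.

Let $\FF$ consist of the functionals $f_A(y)=\one\{\max_iy_i\in A\}$, for all $A\subset\Lambda_n$ and all $n$. A block meets a string with probability at most $\eta p/\sqrt N$. Hence (C3) holds with $c=0$, and (D3) with $\rho=0$. On the blocks of row $n$ the class takes at most $2^D$ different forms. One bracket suffices at levels above $(\eta/\sqrt N)^{1/2}$, and the $d_n$-diameter of $\FF$ is $O_P(N^{-1/4})$. The two entropy integrals are thus $O(K^{-1/4})$ and $O_P(K^{-1/4})$. This gives (D4), even for bracketing numbers that are uniform in $n$, and also (D6). The other conditions hold because $\FF$ is bounded and countable.

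The blocks meet $(1+o_P(1))\eta\sqrt N/K$ strings, and all but a vanishing fraction of these meet $K$ blocks. The expected number of blocks that meet two strings is $O(p)\to0$. Let $A$ be the random set of values that occur. Then $\sum_jf_A(Y_{n,j})=(1+o_P(1))\eta\sqrt N$, while the centering term is at most $\eta\sqrt N|A|/D=o_P(\sqrt N)$. Hence $\|Z_n\|_\FF\ge\eta-o_P(1)$. Since the fidis tend to 0, $Z_n$ is not asymptotically tight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
Let $\zeta_0,\zeta_1,\dots$ be independent standard normal variables. Since \eqref{type} fails, Kahane's inequality and the comparison of Rademacher with Gaussian averages give finitely many non-zero cores $y_i$ and weights with $\sum_iw_i^2=1$ such that
$$
\mathbb W(f)=\sum_{i\ge1}\zeta_iw_if(y_i)
$$
has $\Gamma=E\|\mathbb W\|_\FF\ge2$ as large as we wish. Let $\ell$ be the largest length of these cores. Put $\theta=1/(\Gamma(\Gamma^2+\ell))$ and $k=\lceil1/(\theta\Gamma)\rceil$, so that $1/\Gamma\le k\theta\le2/\Gamma$.

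Take $r=\lceil\sqrt n\rceil$ and $v_n=(\log n)/n$, and fix any filler $e\in\mathcal E\setminus\{0\}$. A string of kind $i$ consists of $k$ copies of $y_i$ with spacing $r$, and starts at each time with intensity $\theta w_i^2v_n/k$. By \eqref{string}, $\sum_jb_{n,j}\le2k\theta p\le4p/\Gamma$ for large $n$.

Keep $\Gamma$ fixed and let $n\to\infty$. The expected number of blocks that contain an incomplete copy, or more than one copy or filler, is $O(Np+N/r)\to0$. The expected number of strings cut by the ends of the row also tends to 0. So the central limit theorem for the finitely many counts gives, in $\ell^\infty(\FF)$,
$$
Z_n\to\sqrt{k\theta}\,\mathbb W+\sqrt\lambda\,\zeta_0f(e),\qquad Z_n^*\to\sqrt\theta\,\mathbb W+\sqrt\lambda\,\zeta_0f(e)
$$
in distribution, where $1-\theta\ell\le\lambda\le1$. Now let $\Gamma$ tend to infinity sufficiently slowly with $n$. Then \eqref{new} holds. Since $\sqrt\theta\,\Gamma\to0$ and $\lambda\to1$, the process $Z_n^*$ converges to $\zeta_0f(e)$. Since $\sqrt{k\theta}\,\Gamma\to\infty$ and $\mathrm{Var}\|\mathbb W\|_\FF\le1$ by the Gaussian Poincar\'e inequality, $\|Z_n\|_\FF\to\infty$ in probability.
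\end{proof}

\begin{proof}[Proof of Theorem \ref{alpha}]
Lubotzky, Phillips and Sarnak (1988) construct, for arbitrarily large $D$, finite $D$-regular graphs of arbitrarily large girth whose non-trivial eigenvalues have modulus at most $2\sqrt{D-1}$. For row $n$ choose such a graph with $D\ge n^2$, $2/\sqrt D\le a_n$ and girth greater than $2n$. Label the vertices of all these graphs by distinct positive numbers. Let $(W_i)$ be the stationary simple random walk on the $n$th graph. Put $X_{n,i}=\eta_iW_i$, with independent Bernoulli variables $\eta_i$ of mean $v_n$.

The maximal correlation between the past and the future of the walk is at most $2/\sqrt D$. The same bound holds for $(X_{n,i})$. To see this, condition on $(\eta_i)$ and note that the conditional means of functions of the past and of the future are independent.

For each $n$ and each path $\omega$ with at most $n$ vertices in the $n$th graph, let $f_\omega(y)$ indicate that the first non-zero entry of $y$ lies on $\omega$. Because of the girth, such a path that contains two vertices of another one also contains all vertices between them. So no three points are shattered. The class is therefore VC, and (D6$'$) holds with $F=\one\{y\ne0\}$. Since the graph has more than $n^2$ vertices, $\sup_\omega Ef_\omega(Y_n)\le p/n$. This gives (C3) with $c=0$ and (D3) with $\rho=0$. The remaining conditions hold because the class is bounded and countable.

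With probability at least $1-n/D$ the walk never backtracks, and then it traces a path $\omega$. For this path $f_\omega$ equals 1 on every non-zero block, and there are $(1+o_P(1))N$ of these. Hence $\|Z_n\|_\FF\ge(1+o_P(1))\sqrt N$.
\end{proof}

\section*{References}
\begingroup
\parindent0pt \parskip4pt \small

Arcones, M.A. and Yu, B. (1994). Central limit theorems for empirical and $U$-processes of stationary mixing sequences. \emph{J. Theoret. Probab.} \textbf{7}, 47--71.

Berbee, H.C.P. (1979). \emph{Random Walks with Stationary Increments and Renewal Theory.} Mathematisch Centrum, Amsterdam.

Bigot, A. (2023). Central limit theorem under the Dedecker--Rio condition in some Banach spaces. arXiv:2307.01564.

Buritic\'a, G. and Wintenberger, O. (2023). On the asymptotics of extremal $\ell^p$-blocks cluster inference. arXiv:2212.13521.

Cissokho, Y. and Kulik, R. (2021). Estimation of cluster functionals for regularly varying time series: sliding blocks estimators. \emph{Electron. J. Stat.} \textbf{15}. arXiv:2005.11378.

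Deb, N. and Mukherjee, D. (2024). Trade-off between dependence and complexity for nonparametric learning -- an empirical process approach. arXiv:2401.08978.

Doukhan, P. and G\'omez, J.G. (2015). Empirical central limit theorem for cluster functionals without mixing. arXiv:1507.06184.

Doukhan, P., Massart, P. and Rio, E. (1994). The functional central limit theorem for strongly mixing processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{30}, 63--82.

Doukhan, P., Massart, P. and Rio, E. (1995). Invariance principles for absolutely regular empirical processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{31}, 393--427.

Drees, H. and Neblung, S. (2021). Asymptotics for sliding blocks estimators of rare events. \emph{Bernoulli} \textbf{27}. arXiv:2003.01016.

Drees, H. and Rootz\'en, H. (2010). Limit theorems for empirical processes of cluster functionals. \emph{Ann. Statist.} \textbf{38}, 2145--2186. arXiv:0910.0343.

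Hoffmann-J\o rgensen, J. and Pisier, G. (1976). The law of large numbers and the central limit theorem in Banach spaces. \emph{Ann. Probab.} \textbf{4}, 587--599.

Last, G. and Penrose, M. (2017). \emph{Lectures on the Poisson Process.} Cambridge University Press.

Lubotzky, A., Phillips, R. and Sarnak, P. (1988). Ramanujan graphs. \emph{Combinatorica} \textbf{8}, 261--277.

Merlev\`ede, F., Peligrad, M. and Rio, E. (2009). Bernstein inequality and moderate deviations under strong mixing conditions. In \emph{High Dimensional Probability V}, 273--292. IMS.

Montgomery-Smith, S.J. (1993). Comparison of sums of independent identically distributed random vectors. \emph{Probab. Math. Statist.} \textbf{14}, 281--285.

Rio, E. (1998). Processus empiriques absolument r\'eguliers et entropie universelle. \emph{Probab. Theory Related Fields} \textbf{111}, 585--608.

Rio, E. (2017). \emph{Asymptotic Theory of Weakly Dependent Random Processes.} Springer.

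van der Vaart, A.W. and Wellner, J.A. (1996). \emph{Weak Convergence and Empirical Processes.} Springer.

\endgroup
\end{document}
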